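\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage{fullpage}

\newcommand{\mc}{\textsf{MomentClock}\xspace}
\newcommand{\epoch}{\textsf{Epoch}\xspace}
\newcommand{\diff}{\textsf{Diff}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{MomentClock: monitoring frequency moments with optimal communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed monitoring, $m$ items from $[n]$ arrive one at a time at $k$ sites, and a coordinator must maintain a $(1\pm\eps)$-approximation to a statistic of everything seen so far. The frequency moments $F_p=\sum_i f_i^p$ have been the model's central problem since its introduction in~\cite{CMY}. For $p\ge2$ the best lower bound is $\Omega(k^{p-1}\eps^{-2})$ bits~\cite{WZ12}, and the best protocols~\cite{HXZW,LSWXZ} exceed it by a polylogarithmic factor. We determine the complexity up to a constant factor. For every fixed $p\ge 2$, with failure probability $2^{-k}\le\delta\le1/3$ at each time and with $m$ and $n$ at least polynomially large, it is
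\[
\Theta\!\left(k^{p-1}\left(\frac1{\eps^2}+\frac{\log k}{\eps}\right)\log\frac1\delta\,\log m\right)
\]
bits. Here randomness is shared, and a site that speaks unprompted pays for its address. We also show that a single estimate at a known scale costs $\Theta(k^{p-1}\eps^{-2}\log\frac1\delta)$ bits. Thus, at constant accuracy, following $F_p$ while it doubles costs a factor $\Theta(\log k)$ more than estimating it once. The upper bound chains together estimates of increments whose costs are summable over all time scales. The lower bound rests on a Hardy-type entropy inequality for martingales.
\end{abstract}

\section{Introduction}

Many data sets are never gathered in one place. Routers, sensors, and database servers each see part of a stream, and the scarce resource is the communication needed to keep track of the whole. The \emph{distributed monitoring model} of Cormode, Muthukrishnan, and Yi~\cite{CMY} describes this situation. There are $k$ sites, each linked to a coordinator. At each time $t\le m$ an item of $[n]$ arrives at one site. Writing $f_i(t)$ for the number of copies of $i$ that have arrived anywhere by time $t$, the coordinator must always hold an approximation to a given function of $f(t)$.

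We study the frequency moments $F_p=\|f\|_p^p$~\cite{AMS} for $p\ge2$. They measure the skew of the data, and $F_2$ is the size of a self-join. A simple example shows why they are hard to monitor. Give every site $k^{p-1}$ items of its own, so that $F_p=k^p$. If one further item appears once at every site, then $F_p$ doubles, although no site sees anything unusual. Detecting such an item takes about $k^{p-1}$ bits, even after all the data has arrived.

Monitoring adds a second difficulty. The copies of the common item may come in quick succession or over a long period, and in either case the coordinator has to notice promptly. It has been unknown whether this costs anything beyond one estimate per doubling of $F_p$, because the known bounds are separated by several logarithmic factors. We close the gap. The complexity is, up to a constant depending on $p$,
\begin{equation}\label{eq:main}
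k^{p-1}\left(\eps^{-2}+\eps^{-1}\log k\right)\log(1/\delta)\log m .
\end{equation}
The first term is the cost of accuracy, and the second is the cost of being on time.

\subsection{Previous work}

Cormode, Muthukrishnan, and Yi~\cite{CMY} monitored $F_2$ with $\tilde O(k^2/\eps+k^{3/2}/\eps^3)$ bits, where $\tilde O$ hides powers of $\log(nmk/\eps)$. They proved an $\Omega(k)$ lower bound and asked for the gap to be closed. Woodruff and Zhang~\cite{WZ12} gave a protocol for $F_p$ using $\tilde O(k^{p-1}\eps^{-O(p)})$ bits. They also proved a lower bound of $\Omega(k^{p-1}\eps^{-2})$, which holds already for the \emph{one-shot} problem, where the sites hold fixed vectors.

Esfandiari, Kacham, Mirrokni, Woodruff, and Zhong~\cite{EKMWZ} solved the one-shot problem with $\tilde O(k^{p-1}\eps^{-2})$ bits. Huang, Xiong, Zhu, and Wei~\cite{HXZW} obtained the same bound for monitoring. So did Lin, Song, Woodruff, Xie, and Zhou~\cite{LSWXZ}, whose protocol also withstands adaptive streams. The hidden factors are substantial. For example, \cite{HXZW} solves $O(\log n)$ heavy hitters problems with threshold $\eps^2/\log^3n$, and each of them has logarithmic overhead of its own. Most recently, Woodruff, Xie, and Zhou~\cite{WXZ} obtained $\tilde O(k+k^{p-1}\eps^{-2})$ for $1<p<2$. As they observe, these results make monitoring no harder than one-shot estimation, up to polylogarithmic factors.

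Sharper results are known for neighboring problems. The number of messages needed to monitor $F_1$ is $\Theta(\sqrt k\,\eps^{-1}\log m)$ when $k\le\eps^{-2}$~\cite{HYZ}. For a single stream, Braverman and Zamir~\cite{BZ} determined the memory needed for $F_2$ by showing that hard instances at different time scales require separate resources.

\subsection{Our contributions}

We give a protocol, \mc, whose expected communication is at most a constant times~\eqref{eq:main} (Theorem~\ref{thm:upper}). The bound does not depend on $n$. In particular, for constant $\delta$ and $\eps\le1/\log k$, it monitors $F_2$ with $O(k\eps^{-2}\log m)$ bits.

Theorem~\ref{thm:lower} is the matching lower bound. Compared with~\cite{WZ12}, it adds the factors $\log(1/\delta)$ and $\log m$ and the term $\eps^{-1}\log k$. Theorem~\ref{thm:oneshot} shows that this last term is absent from the one-shot problem at a known scale, whose complexity we also determine.

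Two ingredients may be useful elsewhere. Theorem~\ref{thm:diff} estimates an increment of $F_p$ of relative size $\eta$ at a cost whose main term is proportional to $\eta^{1+1/(2p)}$. Lemma~\ref{lem:hardy} bounds what a transcript can reveal, on time, about all dyadic windows of a stream together.

At this precision the accounting matters, and Section~\ref{sec:prelim} specifies it. Our protocol uses shared randomness and many rounds of interaction, and we do not try to limit the memory of the sites.

\subsection{Overview of approach}

Suppose $F_p\le1$, and cut the stream whenever $F_p$ has grown by about $\eps$. Every prefix is then, up to error $O(\eps)$, a union of dyadic blocks of these pieces, at most one of each size. This is the decomposition behind the chaining arguments for insertion-only streams in~\cite{BCIW,BPTree}. Woodruff and Zhou~\cite{WZ21} made it an algorithmic tool by estimating the increment over each block separately, and \cite{LSWXZ} brought such difference estimators to the distributed model. There are $1/\eta$ blocks with increment $\eta$. If each costs $\eta k^{p-1}\eps^{-2}$, then every scale uses the whole budget. We reduce $\eta$ to $\eta^{1+1/(2p)}$ by sampling from a mixture of the current vector and a magnified copy of the increment. The sum over scales then converges.

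To sample, we rescale the coordinates at random, as in~\cite{AKO,EKMWZ}, and discard small local values, as in~\cite{WZ12,HXZW}. About $k^{p-1}$ local entries must be searched for each sample, so we can afford only $O(1)$ bits per entry. We achieve this with a multiparty form of the iterated hashing used for sparse set disjointness and intersection~\cite{HW,BCKWY}. Bias is removed by multilevel Monte Carlo~\cite{Giles}, which was applied to distributed norm estimation in~\cite{WXZ}. The cuts come from a separate \emph{clock}, which ticks at least as often as a Poisson process when time is measured by $F_p$. The clock is the only source of the factor $\log k$.

For the lower bound we plant a common item in a window of time and ask for the estimate at the end of the window. As in~\cite{BZ}, we use windows of every dyadic length. Each length forces $\Omega(k^{p-1}\eps^{-1})$ bits. A message can help only those windows that have started and not yet ended, and these form a nested chain. A weighted Hardy inequality along the chain shows that the costs of the $\log k$ lengths add up.

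\section{Preliminaries}\label{sec:prelim}

Fix a real $p\ge2$ and let $g=\lfloor p\rfloor+1$. All implied constants depend only on $p$. We assume $k\ge2$ and $\eps\le 1/2$. We write $\log$ for $\log_2$, and we measure entropy $H$, information $I$, and relative entropy $D$ in nats.

\paragraph{The model.}
The stream is fixed in advance, random coins are shared, and local computation is free. A party observes only its own arrivals and messages. A site that receives an item may \emph{call} the coordinator, who may then converse with any of the sites. All communication ends before the next arrival. Messages are self-delimiting, and within a conversation the history determines who speaks next. The cost is the number of bits sent, including $\lceil\log k\rceil$ bits per call for the caller's address.

Some such charge is needed whenever a one-shot lower bound is transferred to monitoring, since otherwise the identity of a caller carries $\log k$ free bits. If addresses are free, our upper bounds are unchanged and our monitoring lower bound weakens by at most a factor $O(\log k)$.

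Let $F(t)=\|f(t)\|_p^p$. A protocol \emph{$(\eps,\delta)$-monitors} $F_p$ if, for every stream and every time $t$, the coordinator's estimate is within $\eps F(t)$ of $F(t)$ with probability at least $1-\delta$. This is the guarantee used in~\cite{HXZW}.

A \emph{distributed vector} is a sum $y=\sum_jy^j$, where site $j$ holds $y^j\in\mathbb R_{\ge0}^n$. For nonnegative vectors $\|u\|_p^p+\|v\|_p^p\le\|u+v\|_p^p$. In particular $\sum_j\|y^j\|_p^p\le\|y\|_p^p$, which we use without comment.

\paragraph{Samples.}
A \emph{sample of rate $\mu$} is a shared Poisson process on $[n]\times(0,\infty)$ whose intensity is $\mu$ times Lebesgue measure on each half-line. For a point $a=(i,\theta)$ and a nonnegative vector $y$, put $y_a=y_i\theta^{-1/p}$. For $G\ge0$ with $G(0)=0$, a change of variables gives
\begin{equation}\label{eq:campbell}
\E\sum_aG(y_a)=\mu\|y\|_p^p\int_0^\infty G(s)\,ps^{-p-1}\,ds .
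\end{equation}
Thus the expected number of points with $y_a\ge\tau$ is $\mu\|y\|_p^p\tau^{-p}$. Since $g>p>1$, the integral is finite for $G(s)=\min\{s,s^g\}$. We also use two standard facts. If points receive independent marks, then the number of marked points in a fixed set is Poisson. The variance of a sum $\sum_a G(a)$ is $\E\sum_aG(a)^2$.

\section{Algorithm and analysis}

Section~\ref{sec:desc} describes \mc and its subroutines \epoch and \diff. Section~\ref{sec:diff} constructs \diff, Section~\ref{sec:clock} analyzes the clock, and Section~\ref{sec:complete} puts them together.

\subsection{Description of the algorithm}\label{sec:desc}

\mc runs $\epoch(\Lambda)$, Algorithm~\ref{alg:epoch}, for $\Lambda=1,2,4,\dots$. Each epoch uses fresh coins and starts when the previous one ends. An epoch is meant to have additive error $\eps\Lambda$ while $F\le\Lambda$.

Each epoch sees its input as a continuous nondecreasing path that starts from the zero vector at a time $t_0$. First the sites, in turn, raise their vectors continuously from zero to their current values. Passing the turn costs $O(k)$ bits in all. After that, each arrival is treated as a continuous increase of one local coordinate by $1$. Only one site moves at a time, and it pauses whenever communication occurs, so the path can be simulated in the model. Within an epoch, ``time'' means position along this path.

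\begin{algorithm}[t]
\caption{$\epoch(\Lambda)$. Here $K_0,K$ are constants and $r$ is the least power of two with $r\ge2K/\eps$.}\label{alg:epoch}
\begin{algorithmic}
\State Draw a sample of rate $K_0r/\Lambda$. Give each point a random \emph{name} of $\lceil K\log(kr)\rceil$ bits.
\State For each point $a$ and site $j$, draw a rate-one Poisson process $\mathcal T_{aj}\subset(0,\infty)$ and $E_{aj}\sim\mathrm{Exp}(1)$.
\State $N\gets0$, $\hat F_0\gets0$. The current estimate is always $\hat F_N$.
\Statex \textbf{Site $j$:}
\State \quad When $f_a^j-1/(2k)$ reaches an element of $\mathcal T_{aj}$, send a \emph{token} bearing the name of $a$.
\State \quad Answer each announcement once, as soon as some $a$ with that name has $f^j_a-1/(K_0kr)\ge E_{aj}$.
\Statex \textbf{Coordinator:}
\State \quad When the number of tokens bearing a name reaches a multiple of $g$, \emph{announce} it to all sites.
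\State \quad On the first answer to an announcement, \emph{tick}:
\State \qquad $N\gets N+1$, $t_N\gets$ the current time; every site is told and stores its vector
\State \qquad $\ell\gets$ the largest integer such that $2^\ell$ divides $N$
\State \qquad $\hat F_N\gets\hat F_{N-2^\ell}+\Lambda\cdot\diff\big(\Lambda^{-1/p}f(t_{N-2^\ell}),\,\Lambda^{-1/p}f(t_N)\big)$
\State \quad End the epoch at the $r$th announcement or the $\lceil k^{p-1}r\rceil$th token, whichever is first.
\end{algorithmic}
\end{algorithm}

The tokens, announcements, and answers make up the clock. Tokens detect points whose value has become large. Once a point has been announced, all sites watch it, so that even small increments can cause a tick. The clock does not depend on the calls to \diff, whose parameters are set in Section~\ref{sec:complete}. The guarantee for \diff is the main step of the upper bound.

\begin{theorem}\label{thm:diff}
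For $\eta,\sigma\in(0,1]$ there is a one-shot protocol \diff with the following property. Let $u,v$ be distributed vectors with $u^j\le v^j$ for all $j$, $\|v\|_p\le1$, and $\|v\|_p^p-\|u\|_p^p\le\eta$. Then $\diff(u,v)$ estimates $\|v\|_p^p-\|u\|_p^p$ with mean squared error at most $\sigma^2$, and its expected cost is
\[
O\!\left(k^{p-1}\left(\eta^{1+1/(2p)}\sigma^{-2}+\log^{p+2}\frac2{\eta\sigma}\right)\right).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:diff}}\label{sec:diff}

In this section $y$ is a distributed vector with $\|y\|_p\le1$, and samples have rate $1$. Probabilities and expectations include the choice of the sample.

\subsubsection{Finding the large points}

\begin{lemma}\label{lem:search}
For $\lambda\ge1$ there is a protocol of expected cost $O(\lambda^pk^{p-1})$ that leaves each site $j$ with a list of points satisfying $y_a^j\ge1/(2k)$. The expected total length of the lists is $O(\lambda^p)$. With probability at least $1-ge^{-\lambda/2}$, every point with $y_a\ge1$ is on some list.
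\end{lemma}
\begin{proof}
For $h\in[g]$ and $j\in[k]$ draw shared independent $U_{hj}$, uniform in $[0,1]$. Site $j$ forms the lists
\[
S_{hj}=\{a: y^j_a\ge\max\{U_{hj}/\lambda,\,1/(2k)\}\}.
\]
The lists with a given $h$ form a \emph{group}, and a point is \emph{common} if it occurs in every group.

If $y_a\ge1$, then the values $y_a^j$ that are at least $1/(2k)$ sum to at least $1/2$. Hence a given group misses $a$ with probability at most $e^{-\lambda/2}$. The expected number of such points is at most $1$, so all are common except with probability $ge^{-\lambda/2}$. On the other hand, any point $a$ has at most $\lambda y_a$ entries in a group in expectation, and given the sample the groups are independent. By~\eqref{eq:campbell}, the expected number of entries of common points is at most
\begin{equation}\label{eq:common}
g\,\E\sum_a\lambda y_a\min\{1,\lambda y_a\}^{g-1}=O(\lambda^p).
\end{equation}
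Let $w_{hj}\in[k]$ be the rank of $U_{hj}$ in its group, in increasing order. Given $U_{hj}=x$, it is independent of $S_{hj}$ and has mean at most $1+kx$. By Jensen's inequality and~\eqref{eq:campbell},
\begin{equation}\label{eq:weighted}
\E\sum_{h,j}|S_{hj}|\log(2w_{hj})\le g\lambda^p\int_0^1\min\{1/x,2k\}^p\log(2+2kx)\,dx=O(\lambda^pk^{p-1}).
\end{equation}

The sites send the lengths of their lists in unary. Then $\lceil p\log k\rceil$ rounds of filtering follow. Let $M$ be the total length at the start of a round. The coordinator sends $M$ to the owner of each nonempty list. A fresh random function hashes the points to $[2M]$, and the owner returns the multiset of hash values of the list. The coordinator replies with one bit per value, saying whether that value occurred in every group. Entries whose value did not are deleted.

Common points are never deleted. Any other point is absent from some group, so it survives a round with conditional probability at most $1/2$. By~\eqref{eq:common} and~\eqref{eq:weighted}, $O(\lambda^p)$ entries remain at the end in expectation.

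In one round, a list of length $L\ge1$ and rank $w$ costs $O(L\log(2M/L))$ bits, including the cost of sending $M$. Since $\log x\le x$,
\[
L\log(2M/L)\le2L\log(2w)+M/w^2 .
\]
The terms $M/w^2$ sum to $O(M)$ over all lists. So we may charge $O(\log(2w))$ bits per round to each entry of a list of rank $w$. An entry of a point that is not common lasts at most two rounds in expectation, and~\eqref{eq:weighted} bounds the total charge to these entries. By~\eqref{eq:common}, the other entries are charged $O(\lambda^p\log^2k)$.
\end{proof}

\subsubsection{Evaluating the large points}

Let $z$ be a second distributed vector with $z^j\le y^j$ for all $j$, and let $\psi:[0,1]\to[0,1]$ have Lipschitz constant $O(1)$. Define $\phi(s)=\min\{1,(s-1)_+\}$ and
\[
G(s,s')=\phi(s)\,\psi(\min\{1,s'/s\}),\qquad Y=\sum_aG(y_a,z_a),
\]
with $G=0$ for $s\le1$. The function $G$ is $O(1)$-Lipschitz and takes values in $[0,1]$. Let $c_p=\int_0^\infty\phi(s)ps^{-p-1}ds\in[2^{-p},1]$. Applying~\eqref{eq:campbell} to one coordinate at a time gives
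\begin{equation}\label{eq:Y}
\E Y=c_p\sum_{i:\,y_i>0}y_i^p\,\psi(z_i/y_i),\qquad \operatorname{Var}Y\le\E Y .
\end{equation}

\begin{lemma}\label{lem:eval}
For every integer $b\ge1$ there is a protocol of expected cost $O(k^{p-1}b^{p+1})$ whose output $Y_b$ satisfies $\E(Y_b-Y)^2=O(4^{-b})$.
\end{lemma}
\begin{proof}
Put $\gamma=2^{-8b}$, $\zeta=\gamma^3$, $\tau=k^{-1/4}$, and $q=\min\{1,\tau/\zeta^2\}$. Site $j$ ignores points with $y^j_a<\zeta/k$ and rounds $y_a^j$ and $z_a^j$ down to multiples of $\zeta/k$. The number of points with $y_a\ge\zeta/k$ is Poisson with mean at most $(k/\zeta)^p$. So random names of $O(b+\log k)$ bits are distinct on these points except with probability $\gamma$. The protocol has three steps.
\begin{enumerate}
\item Run Lemma~\ref{lem:search} with $\lambda=2\ln(1/\gamma)=O(b)$. The sites send the names of the listed points, which we call \emph{candidates}.
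\item Site $j$ sends the name and both rounded values of each point with $y_a^j\ge\tau$.
\item Each site is chosen independently with probability $q$. A chosen site receives the names of the candidates and returns its rounded values for those with $y_a^j<\tau$. It returns at most one pair per name.
\end{enumerate}
Step 1 costs $O(k^{p-1}b^{p+1})$ in expectation. By~\eqref{eq:campbell}, Step 2 costs $O(k+k^{p/4}(b+\log k))=O(k^{p-1}b)$. Step 3 costs $O(k+b^p\cdot kq(b+\log k))$. If $\zeta^{-2}\le k^{1/8}$ then $kq\le k^{7/8}$, and otherwise $\log k=O(b)$. In both cases Step 3 costs $O(kb^{p+1})$.

For a candidate $a$, let $\hat y_a$ be the sum of its values from Step 2 plus $1/q$ times the sum of its values from Step 3. Define $\hat z_a$ in the same way. The output $Y_b$ is the smaller of $2^b$ and the sum of $G(\hat y_a,\hat z_a)$ over the candidates.

Consider the ideal execution in which points are identified without error. It agrees with the real one unless names collide. Given the sample and the candidates, $\hat y_a$ and $\hat z_a$ have bias at most $\zeta$ and variance at most $(1/q-1)\tau y_a\le\zeta^2y_a$. The expected sum of $|G(\hat y_a,\hat z_a)-G(y_a,z_a)|$ over the candidates is therefore at most
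\[
O(\zeta)\Big(\E[\text{number of candidates}]+\E\sum_{a:\,y_a\ge1}\sqrt{y_a}\Big)=O(\zeta b^p)=O(\gamma^2).
\]
So, outside an event of probability $O(\gamma)$, names are distinct, every point with $y_a\ge1$ is a candidate, and $|Y_b-Y|\le\gamma+(Y-2^b)_+$. We always have $0\le Y\le Q$, where $Q=\#\{a:y_a\ge1\}$ is Poisson with mean at most $1$. Using Cauchy--Schwarz on the exceptional event,
\[
\E(Y_b-Y)^2=O\Big(\gamma^2+4^{-b}\,\E Q^4+\big(\gamma\,\E(2^b+Q)^4\big)^{1/2}\Big)=O(4^{-b}).\qedhere
\]
\end{proof}

\subsubsection{Estimating the increment}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Let $\kappa=\eta^{1/p}$. Since $\|v-u\|_p^p\le\|v\|_p^p-\|u\|_p^p\le\eta$, the distributed vectors
\[
z=\frac{v-u}{2\kappa},\qquad y=\frac v2+z
\]
satisfy $\|y\|_p\le1$ and $z^j\le y^j$. Take $\psi(s)=s\int_0^1(1-s-x\kappa s)_+^{p-1}dx$. This function maps $[0,1]$ to $[0,1]$ and has Lipschitz constant at most $2p$. With $s=z_i/y_i$ we have $v_i=2y_i(1-s)$ and $u_i=2y_i(1-s-\kappa s)$, so $v_i^p-u_i^p=2^pp\kappa\,y_i^p\psi(s)$. By~\eqref{eq:Y},
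\[
\|v\|_p^p-\|u\|_p^p=\frac{2^pp\kappa}{c_p}\,\E Y,\qquad\operatorname{Var}Y\le\E Y\le\eta/\kappa .
\]
After rescaling $\sigma$ by a constant, it suffices to estimate $\E Y$ with mean squared error $O(\sigma^2/\kappa^2)$.

Let $b_0=\lceil\log(2/\eta)\rceil$ and $b_1=b_0+\lceil\log(1/\sigma)\rceil$. Average $\lceil\kappa\eta/\sigma^2\rceil$ independent copies of $Y_{b_0}$. For each $b_0<b\le b_1$, add the average of $\lceil\kappa2^{-b}/\sigma^2\rceil$ independent copies of $Y_b-Y_{b-1}$, where the two terms of a difference use the same sample. The result has mean $\E Y_{b_1}=\E Y+O(\sigma)$. Lemma~\ref{lem:eval} gives $\operatorname{Var}Y_{b_0}=O(\eta/\kappa)$ and $\E(Y_b-Y_{b-1})^2=O(4^{-b})$. Hence the variance of the result is $O(\sigma^2/\kappa^2+\sum_b2^{-b}\sigma^2/\kappa)=O(\sigma^2/\kappa^2)$. The expected cost is $O(k^{p-1})$ times
\[
\frac{\kappa}{\sigma^2}\Big(\eta b_0^{p+1}+\sum_{b>b_0}2^{-b}b^{p+1}\Big)+b_1^{p+2}
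=O\big(\eta^{1+1/p}b_0^{p+1}\sigma^{-2}+b_1^{p+2}\big).
\]
Finally, $\eta^{1/(2p)}b_0^{p+1}=O(1)$.
\end{proof}

\subsection{The clock}\label{sec:clock}

The next lemma says that an epoch ends when $F$ is about $\Lambda$. It also says that, looking back from a fixed time, the ticks are dense at every scale.

\begin{lemma}\label{lem:clock}
There are constants $K_0,K_1\ge1$ such that the following holds for every $\beta>0$ and all $K\ge K(\beta)$. Fix a path and a time $t$ on it.
\begin{enumerate}[(a)]
\item If $F(t)>\Lambda$, the epoch is still running at $t$ with probability at most $0.01\Lambda/F(t)$.
\item If $F(t)\le\Lambda/K_1$, the epoch has ended by $t$ with probability at most $0.02$.
\item Suppose $F(t)\le\Lambda$, and let $N$ be the number of ticks by time $t$. With probability at least $1-\beta$, either the epoch has ended or
\[
F(t)-F(t_{N-d})\le K2^\ell\Lambda/r\qquad\text{for all }\ell\ge0\text{ and }0\le d\le\min\{N,2^{\ell+1}-1\}.
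\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the analysis, let the clock run on after the epoch ends. Put $\Phi(t)=K_0rF(t)/\Lambda$. Given the sample, the number of tokens sent for $a$ by time $t$ is Poisson with mean
\[
\sum_j\big(f_a^j(t)-1/(2k)\big)_+\in[f_a(t)-1/2,\;f_a(t)].
\]
In particular, a point with $f_a(t)\ge1$ has at least $g$ tokens with probability $\Omega(1)$.

(a) Whether or not names collide, there are at least as many announcements as points with $g$ or more tokens. The number of these points is Poisson with some mean $M=\Omega(\Phi(t))$. For large $K_0$ we have $M\ge2r$. By Chebyshev's inequality the number is then less than $r$ with probability at most $4/M\le0.01\Lambda/F(t)$.

For (b) and (c), note that only points with $f_a(t)\ge1/(K_0kr)$ take part by time $t$. When $F(t)\le\Lambda$, their number is Poisson with mean at most $K_0r(K_0kr)^p$. For large $K$, their names are distinct except with probability $\min\{0.01,\beta/2\}$. So we may analyze the ideal execution without collisions.

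(b) By~\eqref{eq:campbell}, applied at each site, the expected number of tokens is $O(k^{p-1}\Phi(t))$. If $X$ is Poisson with mean at most $s$, then $\E\lfloor X/g\rfloor\le\min\{s,s^g\}$. So the expected number of announcements is $O(\Phi(t))$. Since $\Phi(t)\le K_0r/K_1$, Markov's inequality gives the claim for large $K_1$.

(c) Say that $a$ is \emph{ready} once $f_a^j-1/(K_0kr)\ge E_{aj}$ for some $j$. Let $\omega=1/(K_0r)$. The probability that $a$ is not ready at a time $s$ lies between $e^{-f_a(s)}$ and $e^{\omega-f_a(s)}$.

Fix $s<t$, and count the points that become ready in $(s,t]$ and have at least $g$ tokens by time $t$. Each of them causes a tick in $(s,t]$, at the later of its first announcement and the time it becomes ready. The count is Poisson. To bound its mean, consider $a=(i,\theta)$ with $\xi=f_a(t)\in[1,2]$, and put $\chi_i=f_i(s)/f_i(t)$. This point becomes ready in $(s,t]$ with probability at least
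\[
e^{-\chi_i\xi}-e^{\omega-\xi}\ge e^{-2}(1-\chi_i)-\omega\ge\frac{1-\chi_i^p}{pe^2}-\omega .
\]
Its tokens are independent of this event. Coordinate $i$ has $(1-2^{-p})K_0rf_i(t)^p/\Lambda$ such points in expectation, and $\omega\Phi(t)\le1$. Summing over $i$, the mean of the count is at least $c(\Phi(t)-\Phi(s))-1$ for a constant $c>0$.

If $F(t)\le K2^\ell\Lambda/r$, there is nothing to prove for $\ell$. Otherwise use continuity to choose $s_\ell$ with $F(t)-F(s_\ell)=K2^\ell\Lambda/r$. For large $K$, Chebyshev's inequality shows that $(s_\ell,t]$ contains at least $2^{\ell+1}$ ticks, except with probability $O(2^{-\ell}/K)$. In that case $t_{N-d}>s_\ell$ for all $d<2^{\ell+1}$, which gives the stated inequality. The failure probabilities sum to at most $\beta/2$.
\end{proof}

\subsection{The complete monitoring algorithm}\label{sec:complete}

Fix $\beta=0.01/(\log K_1+2)$ and a corresponding $K\ge1$. Let $\alpha=1/(8p)$ and $\eta_\ell=2^\ell/r$. At a tick of level $\ell$ we run \diff with fresh coins and with
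\[
\eta=\min\{1,K\eta_\ell\},\qquad\sigma=\eps\eta_\ell^{\alpha}/K_2,
\]
where $K_2$ is a large constant. When the hypotheses of Theorem~\ref{thm:diff} hold, the expected cost is at most some
\[
B_\ell=\Theta\big(k^{p-1}(\eta_\ell^{1+2\alpha}\eps^{-2}+\log^{p+2}r)\big).
\]
The coordinator cuts the call off after $K_2\eta_\ell^{-\alpha}B_\ell$ bits and then uses the value $0$. Providing for this interruption changes the cost by a constant factor.

\begin{lemma}\label{lem:epoch}
An epoch always costs $O(k^{p-1}(\eps^{-2}+\eps^{-1}\log k))$ bits. If $F(t)\le\Lambda$, the probability that it is running at time $t$ with error greater than $\eps\Lambda$ is at most $3\beta$.
\end{lemma}
\begin{proof}
The clock sends $O(k^{p-1}r)$ tokens and $O(kr)$ other messages, each of $O(\log(kr))$ bits. Since $r=O(1/\eps)$ and $\eps^{-1}\log(1/\eps)\le\eps^{-2}$, this is within the bound. There are fewer than $r$ ticks, and at most $1/\eta_\ell$ of them have level $\ell$. So the calls to \diff cost a constant times
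\[
\sum_{\ell<\log r}\eta_\ell^{-1-\alpha}B_\ell
=O(k^{p-1})\Big(\eps^{-2}\sum_{\ell<\log r}\eta_\ell^\alpha+r^{1+\alpha}\log^{p+2}r\Big)=O(k^{p-1}\eps^{-2}).
\]

For the error, condition on the clock, and suppose that the epoch is running and that the inequalities of Lemma~\ref{lem:clock}(c) hold. Then $F(t)-F(t_N)\le K\Lambda/r\le\eps\Lambda/2$. The estimate $\hat F_N$ is a sum of outputs of \diff, one of level $\ell$ for each nonzero binary digit $\ell$ of $N$. The increments that they estimate sum to $F(t_N)$. The increment of level $\ell$ starts at a tick $N-d$ with $d<2^{\ell+1}$, so it is at most $K\eta_\ell\Lambda$. Thus Theorem~\ref{thm:diff} applies to each of these calls.

The probability that any of them is cut off is at most $\sum_\ell\eta_\ell^\alpha/K_2$. If they are run to completion, their expected total error is at most $\eps\Lambda\sum_\ell\eta_\ell^\alpha/K_2$. The sum $\sum_{\ell<\log r}\eta_\ell^\alpha$ is bounded by a constant. So for large $K_2$, except with probability $2\beta$, none is cut off and their total error is at most $\eps\Lambda/2$.
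\end{proof}

\begin{theorem}\label{thm:upper}
Let $p\ge2$ and $2^{-k}\le\delta\le1/3$. There is a protocol that $(\eps,\delta)$-monitors $F_p$ and whose expected cost on every stream of length $m\ge2$ is
\[
O\big(k^{p-1}(\eps^{-2}+\eps^{-1}\log k)\log(1/\delta)\log m\big).
\]
It does not need to know $m$.
\end{theorem}
\begin{proof}
Given the coins of the earlier epochs, the path of an epoch is fixed, so Lemmas~\ref{lem:clock} and~\ref{lem:epoch} apply. Fix an arrival time $t$, so that $F(t)\ge1$. Summing Lemma~\ref{lem:clock}(a) over the scales, the current epoch has $\Lambda<F(t)$ with probability at most $0.02$. By part (b), applied to the first scale that is at least $K_1F(t)$, it has $\Lambda\ge2K_1F(t)$ with probability at most $0.02$. At most $\log K_1+2$ scales lie in between. By Lemma~\ref{lem:epoch}, the error of \mc is at most $2K_1\eps F(t)$ with probability at least $0.9$. We rescale $\eps$ by $2K_1$.

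Since $F\le m^p$, each epoch with $\Lambda\ge K_1m^p$ ends with conditional probability at most $0.02$. So the expected number of epochs is $O(\log m)$.

Finally, run $O(\log(1/\delta))$ independent copies and report the median. A copy must be identified in each clock message, and once to each site at each tick and each new epoch. This adds $O(k^{p-1}\eps^{-1}\log\log(2/\delta))$ bits per epoch, and $\log\log(2/\delta)=O(\log k)$.
\end{proof}

For smaller $\delta$, the same proof gives the bound with $\log(k\log(1/\delta))$ in place of $\log k$. Taking $\delta=1/(3m)$ makes all $m$ estimates correct simultaneously with probability $2/3$.

\section{Lower bounds}

We now show that both terms of~\eqref{eq:main} are necessary. The proofs allow every message to be seen by all sites. Fix a protocol that $(\eps,\delta)$-monitors $F_p$, where $\eps\le\eps_0$ for a small constant $\eps_0$, and $2^{-k}\le\delta\le 1/3$. By taking the median of constantly many copies, we may replace $\delta$ with $\min\{\delta,\delta_0\}$ for a small absolute constant $\delta_0$.

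\subsection{The hard streams}\label{sec:streams}

The stream consists of independent, identically distributed \emph{phases} $e=0,1,2,\dots$. A phase uses $n_0$ new items and has $T\le k$ rounds, where $T$ is a power of two. It is described by bits $X_{iju}$. In round $u$, the sites $j=1,\dots,k$ in turn receive $2^e$ copies of each item $i$ with $X_{iju}=1$. We will bound the expected cost of each phase from below.

Fix a phase $e$ and measure $F_p$ in units of $2^{ep}$. An item of phase $e'\le e$ with $x$ ones among its bits so far then contributes $2^{-(e-e')p}x^p$. Let $R$ consist of all the coins of the protocol and the inputs of the earlier phases. Let $\Pi_s$ be the transcript of rounds $1,\dots,s$ of the phase, including the round and the caller of each call, and let $\Pi=\Pi_T$. A call is charged at least $\log k\ge\log T$ bits, so
\begin{equation}\label{eq:entropy}
H(\Pi\mid R)=O(1+\text{expected cost of the phase}).
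\end{equation}
The estimate at the end of round $s$ is a function of $(R,\Pi_s)$. Given $R$, each site can check from its own input whether it would have behaved as a given transcript says. Hence the inputs that produce a given value of $\Pi_s$ form a product set over the sites.

We will also use the following consequence of data processing. If an event has probability at least $1/2$ under $P$ and at most $\delta'$ under $Q$, then
\begin{equation}\label{eq:test}
D(P\|Q)\ge\tfrac12\ln(1/\delta')-\ln2 .
\end{equation}

\subsection{An inequality for all time scales at once}

A \emph{window} is a dyadic interval $W=\{c2^i+1,\dots,(c+1)2^i\}\subseteq[T]$. For $x\in\mathbb R_{\ge0}^T$, let $\bar x_W$ be the average of $x_u$ over $u\in W$. Let $\Psi(x)=\ln\frac2{1+x}$.

\begin{lemma}\label{lem:hardy}
Let $x(0),\dots,x(T)$ be a bounded martingale with values in $\mathbb R_{\ge0}^T$ such that $x_u(s)=1$ whenever $s<u$. Then
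\[
\sum_W|W|\;\E\,\Psi\big(\bar x_W(\max W)\big)\le12\sum_u\E\big[x_u(T)\ln x_u(T)\big].
\]
\end{lemma}
\begin{proof}
We claim that for each $s\in[T]$ the function
\[
\Gamma_s(x)=12\sum_ux_u\ln x_u-\sum_{W\ni s}|W|\,\Psi(\bar x_W)
\]
is convex. By continuity it is enough to check its Hessian where all $x_u>0$. The windows containing $s$ form a chain $W_0\subset W_1\subset\dots\subset[T]$ with $|W_i|=2^i$. Put $m_i=\sum_{u\in W_i}x_u$ and $m_{-1}=0$. We must show that, for every $d\in\mathbb R^T$,
\begin{equation}\label{eq:hardy}
\sum_i\frac{2^i}{(2^i+m_i)^2}\Big(\sum_{u\in W_i}d_u\Big)^2\le12\sum_u\frac{d_u^2}{x_u}.
\end{equation}
Let $i(u)$ be the least $i$ with $u\in W_i$. Then
\[
\sum_{u\in W_i}\frac{x_u}{\sqrt{m_{i(u)}}}=\sum_{i'\le i}\frac{m_{i'}-m_{i'-1}}{\sqrt{m_{i'}}}\le2\sqrt{m_i}.
\]
By Cauchy--Schwarz, $(\sum_{u\in W_i}d_u)^2\le2\sqrt{m_i}\sum_{u\in W_i}\sqrt{m_{i(u)}}\,d_u^2/x_u$. Substitute this into the left side of~\eqref{eq:hardy}. With $M=m_{i(u)}$, the coefficient of $d_u^2/x_u$ is
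\[
2\sqrt M\sum_{i\ge i(u)}\frac{2^i\sqrt{m_i}}{(2^i+m_i)^2}
\le2\sqrt M\sum_{i\ge0}\frac{2^i}{(2^i+M)^{3/2}}
\le2\Big(2+\frac1{1-2^{-1/2}}\Big)<12,
\]
where we summed separately over $2^i\le M$ and $2^i>M$. This proves the claim.

Jensen's inequality now gives $\E\,\Gamma_s(x(s))\ge\E\,\Gamma_s(x(s-1))$. Sum these inequalities over $s$. The entropy terms telescope from time $0$, where they vanish, to time $T$. The term of a window $W$ telescopes from time $\min W-1$, where it is $\Psi(1)=0$, to time $\max W$. This is the stated inequality.
\end{proof}

To \emph{plant} item $i$ in a window $W$ at a set $J$ of sites means the following. Independently for each $j\in J$, with probability $1/2$, choose $u\in W$ uniformly and set $X_{iju}=1$. In the next lemma, the case $T=1$ is a form of the known information bounds for multiparty disjointness~\cite{Jayram,BGMNW}. The new point is that all windows share one right-hand side.

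\begin{lemma}\label{lem:plant}
Fix $R$, an item $i$, and a set $J$. Suppose that the bits of the phase are independent and that $\Pr(X_{iju}=1)=q\in(0,1)$ for all $j\in J$ and all $u$. Let $P_W$ be the law of $\Pi_{\max W}$, and let $Q_W$ be its law after $i$ is planted in $W$ at $J$. Then
\[
\sum_W|W|\,D(P_W\|Q_W)\le\frac{12}q\sum_{j\in J}\sum_uI(X_{iju};\Pi),
\]
where the information is computed without planting.
\end{lemma}
\begin{proof}
Let $x^j_u(s)=\Pr(X_{iju}=1\mid\Pi_s)/q$. For each $j$, this is a martingale as in Lemma~\ref{lem:hardy}. The planted law of the input has density
\[
\prod_{j\in J}\Big(\frac12+\frac1{2q|W|}\sum_{u\in W}X_{iju}\Big)
\]
with respect to the original law. The sites' inputs remain independent given a transcript, because transcripts correspond to product sets. Taking conditional expectations gives $Q_W/P_W=\prod_j\frac12(1+\bar x_W^j(\max W))$. Hence
\[
D(P_W\|Q_W)=\sum_{j\in J}\E\,\Psi\big(\bar x_W^j(\max W)\big).
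\]
Now apply Lemma~\ref{lem:hardy}. With $\nu=qx_u^j(T)$ we have $\E\nu=q$ and $(1-\nu)\ln\frac{1-\nu}{1-q}\ge q-\nu$. Therefore
\[
q\,\E\big[x^j_u(T)\ln x^j_u(T)\big]=\E\big[\nu\ln(\nu/q)\big]\le I(X_{iju};\Pi).\qedhere
\]
\end{proof}

\subsection{The cost of being on time}

\begin{lemma}\label{lem:time}
Suppose $\log k\ge1/\eps$. There is a distribution of phases with $n_0=O(k^p/\eps)$ for which every phase has $H(\Pi\mid R)=\Omega(k^{p-1}\eps^{-1}\log k\log(1/\delta))$.
\end{lemma}
\begin{proof}
Since $k\ge2^{1/\eps_0}$, we may assume that $k$ is large. In particular $\delta\ge2^{-k}$ still holds after the amplification. Let $T$ be the largest power of two not exceeding $k$, and let $n_0=\lfloor c_1k^p/\eps\rfloor$. The bits are independent, each equal to $1$ with probability $q=1/(kT)$.

Fix an item $i$ of the current phase and a window $W$. We show that the estimate at the end of $W$ reveals whether $i$ was planted in $W$ at all sites. Let $S$ be the contribution to $F_p$ at that time of all other items, including those of earlier phases. It is a sum of independent nonnegative terms, and planting does not affect it. A binomial variable of mean at most $1$ has bounded moments. So $\E S$ and the sum of the second moments of the terms are both at most $Cn_0$ for a constant $C$.

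Let $\Delta=(k/4)^p$, and choose $c_1$ so that $\eps Cn_0\le\Delta/16$. Since $p\ge 2$, we have $\eps\Delta\ge(k/4)^p/\log k\ge8k$. Let $\mathcal E$ be the event that the estimate is at most $\E S+\Delta/2$.

Without planting, Chebyshev's inequality gives $\Pr(S>\E S+\Delta/8)\le4/(\eps\Delta)$. Item $i$ contributes more than $\Delta/8$ with probability $O(1/\Delta)$. If neither happens, a correct estimate is at most $(1+\eps)(\E S+\Delta/4)<\E S+\Delta/2$. So $\mathcal E$ has probability at least $1/2$.

With planting, item $i$ contributes at least $\Delta$ except with probability $e^{-k/8}$. The exponential moment method, using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives
\[
\Pr(S<\E S-\Delta/8)\le\exp\Big(-\frac{(\Delta/8)^2}{2Cn_0}\Big)\le e^{-\eps\Delta/8}\le e^{-k}.
\]
Outside these two events, a correct estimate is at least $(1-\eps)(\E S+7\Delta/8)>\E S+\Delta/2$. So $\mathcal E$ has probability at most $\delta+2e^{-k/8}\le3\delta^{1/8}$.

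Applying~\eqref{eq:test} to the joint laws of $(R,\Pi_{\max W})$, we get $\E_RD(P_W\|Q_W)=\Omega(\log(1/\delta))$ for every $i$ and $W$. Also $\sum_W|W|=T(1+\log T)\ge T\log k$. Average Lemma~\ref{lem:plant} over $R$ and sum over $i$. Since the bits are independent,
\[
\Omega\big(n_0T\log k\log(1/\delta)\big)\le12kT\sum_{i,j,u}I(X_{iju};\Pi\mid R)\le12kT\,H(\Pi\mid R).\qedhere
\]
\end{proof}

The factor $\log k$ here counts the lengths of windows and is not caused by the charge for addresses. The same proof applies if the end of each round is announced for free, estimates are needed only then, and only the coordinator opens conversations.

\subsection{The cost of accuracy}

Following Woodruff and Zhang~\cite{WZ12}, we split the sites into two halves and hide a two-party problem among the items. For the two-party problem we use the following inequality of Hadar, Liu, Polyanskiy, and Shayevitz. It is their main divergence bound, displayed in their remark on Gap-Hamming.

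\begin{theorem}[\cite{HLPS}]\label{thm:hlps}
Let Alice and Bob hold strings $A,B$ whose coordinate pairs are independent, each consisting of two uniform bits that agree with probability $(1+\rho)/2$. For any randomized interactive protocol, let $P^\rho$ be the law of its transcript $\Pi$. Then $D(P^\rho\|P^0)\le\rho^2I(A,B;\Pi)$, where the information is computed at correlation $\rho$.
\end{theorem}

\begin{lemma}\label{lem:accuracy}
There is a distribution of phases with $T=1$ and $n_0=\lceil k^{2p}\eps^{-2}\ln(2/\delta)\rceil$ for which every phase has $H(\Pi\mid R)=\Omega(k^{p-1}\eps^{-2}\log(1/\delta))$.
\end{lemma}
\begin{proof}
Split the sites into sets $J_1,J_2$ of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Draw $A,B\in\{0,1\}^{n_0}$ with correlation $\rho=C\eps\le1/2$, where $C$ is a large constant. Draw independent bits $Z_i$ with mean $k^{-p}$, and set $V_i=(Z_iA_i,Z_iB_i)$. Start from independent bits $X_{ij}$ with mean $1/k$. Plant $i$ at $J_1$ if the first bit of $V_i$ is $1$, and at $J_2$ if the second is.

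\emph{The protocol detects the correlation.} An item of the current phase contributes $O(1)$ to $F_p$ in expectation. Let $L$ be its count before planting, and let $U,U'$ be the amounts that the two plantings would add. Replacing $\rho$ by $0$ lowers its expected contribution by
\[
\frac{\rho}{4k^p}\,\E\big[(L+U+U')^p-(L+U)^p-(L+U')^p+L^p\big].
\]
The bracket is the integral of $p(p-1)(L+x+x')^{p-2}$ over $[0,U]\times[0,U']$, so it is at least $(2^p-2)\min\{U,U'\}^p$. The variables $U,U'$ are independent binomials with means at least $k/12$. Hence the decrease is $\Omega(\rho)$.

So replacing $\rho$ by $0$ in the current phase lowers the mean of $F_p$ at the end of the phase by $\Omega(\rho n_0)$. Both means are $O(n_0)$. The squared ranges of the contributions of all items so far sum to at most $2n_0k^{2p}$. By Hoeffding's inequality, in both cases $F_p$ is within $\eps n_0$ of its mean except with probability $\delta$. For large $C$, a threshold on the estimate therefore distinguishes the two cases with error at most $2\delta$.

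Given $R$ and $Z$, Alice can generate the inputs of $J_1$ from $A$, Bob can generate those of $J_2$ from $B$, and together they can simulate $\Pi$. By~\eqref{eq:test} and Theorem~\ref{thm:hlps},
\begin{equation}\label{eq:info}
I(V;\Pi\mid R,Z)=I(A,B;\Pi\mid R,Z)=\Omega(\eps^{-2}\log(1/\delta)).
\end{equation}

\emph{Information about $V$ is expensive.} The $V_i$ are independent given $Z$, so
\[
I(V;\Pi\mid R,Z)\le\sum_iI(V_i;\Pi\mid R,Z,V_{-i})=k^{-p}\sum_iI(V_i;\Pi\mid R,V_{-i},Z_i=1).
\]
Fix $i$, $R$, and $V_{-i}$. Let $P_v$ be the law of $\Pi$ when $V_i=v$, and let $\bar P$ be their mixture given $Z_i=1$. Each weight is at least $1/8$, so $P_v\le8\bar P$. Writing $d_H(P,Q)=\|\sqrt P-\sqrt Q\|_2$, we have
\[
D(P_v\|\bar P)\le\chi^2(P_v\|\bar P)\le16\,d_H(P_v,\bar P)^2\le64\max_{v'}d_H(P_{00},P_{v'})^2\le64\max_{v'}D(P_{00}\|P_{v'}).
\]
The third step uses the convexity of $d_H^2$ and the triangle inequality. The information about $V_i$ is an average of the left side over $v$. By Lemma~\ref{lem:plant} with $T=1$ and $q=1/k$, the right side is $O(k)\sum_jI(X_{ij};\Pi\mid V_i=00)$.

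The event $V_i=00$ has probability at least $3/4$ and is independent of $(R,V_{-i})$. Also, the bits $X_{ij}$ are independent given $(R,V)$. Averaging and summing, we obtain
\[
I(V;\Pi\mid R,Z)\le O(k^{1-p})\sum_{i,j}I(X_{ij};\Pi\mid R,V)\le O(k^{1-p})\,H(\Pi\mid R).
\]
Together with~\eqref{eq:info}, this proves the lemma.
\end{proof}

\subsection{The complete lower bound}

\begin{theorem}\label{thm:lower}
For every $p\ge2$ there are constants $\eps_0,C>0$ such that the following holds. Let $\eps\le\eps_0$, $2^{-k}\le\delta\le1/3$, $m\ge(k/\eps)^C$, and $n\ge(k/\eps)^C\log m$. Every protocol that $(\eps,\delta)$-monitors $F_p$ has expected cost
\[
\Omega\big(k^{p-1}(\eps^{-2}+\eps^{-1}\log k)\log(1/\delta)\log m\big)
\]
on some stream of length at most $m$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:time} if $\log k\ge1/\eps$, and Lemma~\ref{lem:accuracy} otherwise. In both cases $n_0kT\le(k/\eps)^{O(1)}$, and phase $e$ has at most $2^en_0kT$ arrivals. So the stream and the universe have room for $\Omega(\log m)$ phases. Apply~\eqref{eq:entropy} to each phase and add the expected costs. The additive constant in~\eqref{eq:entropy} is absorbed when $\eps_0$ is small.
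\end{proof}

The same tools settle the one-shot problem at a known scale.

\begin{theorem}\label{thm:oneshot}
Let $p\ge2$, $\eps\le\eps_0$, $\delta\le1/3$, and $n\ge(k/\eps)^C\log(1/\delta)$. Suppose that the sites hold a distributed vector $f$ and that all parties know a number $\Lambda\ge\|f\|_p^p$. The expected communication needed to estimate $\|f\|_p^p$ within $\eps\Lambda$ with probability $1-\delta$ is $\Theta(k^{p-1}\eps^{-2}\log(1/\delta))$.
\end{theorem}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:diff} with $u=0$, $v=\Lambda^{-1/p}f$, $\eta=1$, and $\sigma=\eps/2$, and take the median of $O(\log(1/\delta))$ runs. For the lower bound, use phase $0$ of Lemma~\ref{lem:accuracy}. That proof does not use $\delta\ge2^{-k}$. It needs a correct answer only when $F_p$ is within $\eps n_0$ of its mean, and then $F_p\le\Lambda$ for a fixed $\Lambda=O(n_0)$.
\end{proof}

\section{Conclusion}

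We determined, up to a constant factor, the communication needed to monitor $F_p$ for every fixed $p\ge2$. When $\eps\le1/\log k$, following the moment through a doubling costs no more than estimating it once. At constant accuracy it costs a factor $\Theta(\log k)$ more, because a common item can arrive at any of $\log k$ different speeds. The exact complexity remains open when addresses are free, when the stream is chosen adaptively, and when all estimates must be correct simultaneously with constant probability.

\end{document}
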